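# On the singular points at which Fujita-type freeness holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a normal surface, a sufficiently positive adjoint linear system is free at every point, however singular. We determine the $\mathbb Q$-Gorenstein singularities of arbitrary dimension which have this property. They are exactly those which are log canonical on a punctured neighbourhood. Every other singularity occurs as a base point of arbitrarily many pluricanonical systems on a variety with ample canonical divisor.

## Introduction

All varieties are defined over $\mathbb C$.

Let $L$ be an ample Cartier divisor on a smooth projective variety $X$ of dimension $n$. Fujita [F] conjectured that $|K_X+tL|$ is free for $t\ge n+1$. This follows from Reider's theorem [R] when $n=2$, and a proof for all $n$ is given in the recent preprint [OA]. We ask which singularities can be allowed in a statement of this kind.

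On a normal surface all singularities can be allowed. This was shown by Sakai [S], and Kawachi [K] sharpened it as follows.

**Theorem [K].** *Let $x$ be a point of a normal projective surface $X$, and let $D$ be a nef divisor with $K_X+D$ Cartier. There is a number $\delta_x\le4$, determined by the germ $(X,x)$, such that $|K_X+D|$ is free at $x$ whenever $D^2>\delta_x$ and $DC\ge\delta_x/2$ for all curves $C$. One has $\delta_x\le 2$ at a singular point, and $\delta_x=0$ at a point which is not log terminal.*

So on surfaces bad singularities make freeness easier. In higher dimension, the criterion of Angehrn and Siu [AS] was extended to log terminal pairs by Kollár [Ko] and to log canonical pairs by Fujino [Fn1]. Sharper results on singular threefolds are in [Ka] and [L]. We show how far such criteria can be extended.

**Definition.** Let $V$ be a normal variety such that $K_V$ is $\mathbb Q$-Cartier. We write $\operatorname{Nlc}(V)$ for the closed set of points at which $V$ is not log canonical. For $o\in V$, a *model* of $(V,o)$ is a normal projective variety $X$ with a point $x$ such that the analytic germs $(X,x)$ and $(V,o)$ are isomorphic.

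Our result is the following.

**Theorem.** *Let $V$ be a normal projective variety of dimension $n$, let $r$ be a positive integer such that $rK_V$ is Cartier, and let $o\in V$. The following conditions are equivalent.*

1. *$V$ is log canonical on a punctured neighbourhood of $o$.*
2. *There is a constant $c\ge 0$ with the following property. Let $(X,x)$ be a model of $(V,o)$ and let $D$ be an ample $\mathbb Q$-Cartier divisor with $K_X+D$ Cartier. If $D^{k}Z\ge c^{k}$ for every subvariety $Z\ni x$ of dimension $k>0$, then $|K_X+D|$ is free at $x$.*
3. *There is an integer $m$ with the following property. If $(X,x)$ is a model of $(V,o)$ and $rK_X$ is an ample Cartier divisor, then $|jrK_X|$ is free at $x$ for some $j$ with $1\le j\le m$.*

*When these conditions hold, any $c>n(n+1)/2$ can be used in* (2). *If moreover $V$ is not log canonical at $o$, then $c=0$ can be used.*

Condition (1) is automatic on a normal surface, which explains why no hypothesis on the singularities is needed there. In higher dimension, a point which is not log canonical behaves in one of two opposite ways. If it is isolated in the non log canonical locus, it is never a base point. If it is not isolated, no numerical condition prevents it from being one, even when $K_X$ is ample.

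**Corollary 1.** *Assume that $K_V$ is Cartier, and consider models $(X,x)$ of $(V,o)$ with $K_X$ Cartier and ample Cartier divisors $L$ on $X$. If* (1) *holds, then $|K_X+tL|$ is free at $x$ for every integer $t>n(n+1)/2$. If* (1) *fails, then for every $m$ there are such $X$ and $L$, with $K_X$ ample, for which $x$ is a base point of $|K_X+tL|$ for all $0\le t\le m$.*

**Corollary 2.** *Let $s$ be a point of a normal projective surface $S$ with $K_S$ $\mathbb Q$-Cartier. A criterion as in* (2) *exists for the threefold singularity $(S\times\mathbb P^1,(s,0))$ if and only if $S$ is log canonical at $s$.*

The implication (1)$\Rightarrow$(2) is a short deduction from theorems of Fujino. The new part is (3)$\Rightarrow$(1). Its key step is a blowing up which makes the canonical divisor more negative along the non log canonical locus and leaves the given germ unchanged (Proposition 1). Such blowings up, built from the log canonical modification, were used by Odaka [O] and Odaka–Xu [OX] to destabilize polarized varieties. We combine them with a base change to a curve of large genus and with the covering trick of Bloch–Gieseker and Kawamata.

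The Theorem is qualitative. It does not give Fujita's constant $n+1$ at singular log canonical points. It also says nothing about the very ampleness half of Fujita's conjecture, which to my knowledge is open even for smooth threefolds.

In §1 we recall the results that we use and prove Proposition 1. In §2 we prove the Theorem in three cases: $o$ is an isolated point of $\operatorname{Nlc}(V)$, $o$ lies outside $\operatorname{Nlc}(V)$, or $o$ lies on a curve in $\operatorname{Nlc}(V)$. The Appendix gives explicit examples with hypersurface singularities.

## §1 Preliminaries

We use the terminology of [KM]. We need three known theorems.

**Theorem A** ([OX, Theorem 1.1]). *Let $U$ be a normal variety with $K_U$ $\mathbb Q$-Cartier. There is a projective birational morphism $f\colon Y\to U$ from a normal variety, with reduced exceptional divisor $E$, such that $(Y,E)$ is log canonical and $K_Y+E$ is $f$-ample.*

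Such an $f$ is called a log canonical modification. Its pull-back by an étale morphism is again one.

**Theorem B** ([Fn1, Proposition 2.7]). *Let $(Y,E)$ be a projective log canonical pair of dimension $n$, let $y\in Y$, and let $A$ be an ample $\mathbb Q$-divisor. Assume $A^kZ>(n(n+1)/2)^k$ for every subvariety $Z\ni y$ of dimension $k>0$. Then there is an effective $\mathbb Q$-divisor $\Delta\equiv\lambda A$ with $0\le\lambda<1$, such that $(Y,E+\Delta)$ is log canonical near $y$ and has $\{y\}$ as a log canonical centre.*

**Theorem C** ([Fn2, Theorem 11.1]). *Let $X$ be a normal projective variety and $\Delta$ an effective $\mathbb Q$-divisor with $K_X+\Delta$ $\mathbb Q$-Cartier. Let $Q$ be a Cartier divisor such that $Q-(K_X+\Delta)$ is ample. Let $\operatorname{Nlc}(X,\Delta)$ be the non log canonical locus, with the scheme structure given by the non-lc ideal. Let $Z$ be a reduced union, possibly empty, of log canonical centres disjoint from it. Then the restriction map*
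$$H^0(X,\mathcal O_X(Q))\to H^0(Z,\mathcal O_Z(Q))\oplus H^0(\operatorname{Nlc}(X,\Delta),\mathcal O(Q))$$
*is surjective.*

Let $f\colon Y\to U$ be as in Theorem A, and let $E=\sum E_i$. We define an exceptional $\mathbb Q$-Cartier divisor $F=\sum f_iE_i$ by
$$K_Y+E=f^*K_U-F.$$

**Lemma 1.** *All the $f_i$ are positive, $f(E)=\operatorname{Nlc}(U)$, and $f$ is an isomorphism over $U\setminus\operatorname{Nlc}(U)$.*

*Proof.* The divisor $-F$ is $f$-ample, so $F\ge0$ by the negativity lemma [KM, Lemma 3.39]. A curve contracted by $f$ has negative intersection with $F$, so it lies in $\operatorname{Supp}F$. Each $E_i$ is covered by such curves, hence $f_i>0$.

The discrepancy of $E_i$ is $-1-f_i<-1$, so $f(E)\subset\operatorname{Nlc}(U)$. Over $U\setminus f(E)$ no curve is contracted, so $f$ is an isomorphism there by Zariski's main theorem. In particular $U\setminus f(E)$ is log canonical. ∎

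Choose a sufficiently large and divisible integer $N\ge2$. Then $NF$ is Cartier and there is an ideal sheaf $\mathfrak a$ on $U$ with
$$\mathfrak a\,\mathcal O_Y=\mathcal O_Y(-NF),$$
namely $\mathfrak a=f_*\mathcal O_Y(-NF)$. By Lemma 1 the zero set of $\mathfrak a$ is $\operatorname{Nlc}(U)$. Put $a_i=Nf_i$. Let $M$ be a positive common multiple of $2N$ and all the $a_i$, and put $q=M/N$. Thus $q$ is even. The same $N,M,q$ and the pull-back of $\mathfrak a$ can be used on any variety étale over $U$.

We call an effective Cartier divisor $T$ on $U$ *transversal* if $E\cap f^*T$ is empty or of pure codimension two, and if, at each of its generic points, $Y$ is smooth and $E+f^*T$ is a reduced divisor with simple normal crossings.

**Proposition 1.** *Let $T$ be transversal. Let $\pi\colon U'\to U$ be the normalized blowing up of the ideal $\mathfrak b=\mathfrak a+\mathcal O_U(-MT)$, and write $\mathfrak b\,\mathcal O_{U'}=\mathcal O_{U'}(-G)$.*

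(i) *Every component of $G$ has multiplicity $M$, and*
$$K_{U'}=\pi^*K_U-\tfrac1NG.$$

(ii) *Let $C\subset\operatorname{Nlc}(U)$ be an irreducible curve not contained in $T$. Then $G=M\pi^*T$ in a neighbourhood of the strict transform of $C$.*

*Proof.* (i) The zero set of $\mathfrak b$ has codimension at least two, and $\pi$ is an isomorphism outside it. Hence the $\pi$-exceptional prime divisors are exactly the components of $G$. Let $G_0$ be one of them and let $v$ be its valuation.

Let $Y'\to Y$ be the normalized blowing up of
$$\mathfrak b\,\mathcal O_Y=\mathcal O_Y(-NF)+\mathcal O_Y(-Mf^*T).$$
There is a proper birational morphism $Y'\to U'$. The strict transform of $G_0$ on $Y'$ is mapped into $E\cap f^*T$. The ideal $\mathfrak b\,\mathcal O_Y$ is locally generated by two elements, so the fibres of $Y'\to Y$ have dimension at most one. Therefore the centre of $v$ on $Y$ is an irreducible component of some $E_i\cap f^*T$.

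At the generic point of this component we have regular parameters $y,t$ defining $E_i$ and $f^*T$. There $\mathfrak b\,\mathcal O_Y=(y^{a_i},t^M)$. Put $\mu=M/a_i$. This ideal has the same integral closure as $(y,t^\mu)^{a_i}$. Its normalized blowing up is thus the weighted blowing up whose only exceptional divisor satisfies
$$v(y)=\mu,\qquad v(t)=1.$$
Hence $v(\mathfrak b)=M$, and the discrepancy of $v$ over $Y$ is $\mu$. Since $K_Y=f^*K_U-(1+f_i)E_i$ at this point, the discrepancy of $v$ over $U$ is
$$\mu-(1+f_i)\mu=-f_i\frac M{a_i}=-\frac MN.$$
This proves (i).

(ii) Since $\mathcal O_U(-MT)\subset\mathfrak b$, the Cartier divisor $M\pi^*T-G$ is effective. Let $\bar C$ be the normalization of $C$. It maps onto the strict transform of $C$. We have $\mathfrak a\,\mathcal O_{\bar C}=0$, so $G$ and $MT$ pull back to the same divisor on $\bar C$. Hence $M\pi^*T-G$ does not meet the strict transform. ∎

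The log canonical modification is needed to make the discrepancy in (i) independent of $i$. This is why $K_{U'}$ is $\mathbb Q$-Cartier and $\pi$-ample.

We also need a form of the covering trick.

**Lemma 2.** *Let $U$ be a normal projective variety of dimension $n$. Let $P$ be an integral Weil divisor such that $NP$ is Cartier and $|NP|$ is free. Let $u\in U$ be a point at which $P$ is Cartier. Then there is a finite surjective morphism $\rho\colon X\to U$ from a normal variety, of degree at most $N^{n+1}$ and étale over $u$, such that $\rho^*P$ is Cartier and*
$$K_X\sim\rho^*K_U+(N-1)(n+1)\rho^*P.$$

*Proof.* Take general members $\Sigma_0,\dots,\Sigma_n\in|NP|$. They are reduced, no two have a common component, none contains $u$, and their intersection is empty. Write $\Sigma_i=NP+\operatorname{div}\varphi_i$. Let $X$ be the normalization of $U$ in the field obtained by adjoining an $N$-th root $\psi_i$ of each $\varphi_i$.

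Near $u$ each $\varphi_i$ is a unit times an $N$-th power, so $\rho$ is étale over $u$. Along a prime divisor of $U$, the order of $\varphi_i$ is $1$ modulo $N$ if the divisor lies in $\Sigma_i$, and is $0$ modulo $N$ otherwise. So the ramification index is $N$ over the components of the $\Sigma_i$ and $1$ over all other prime divisors.

Put $R_i=\frac1N\rho^*\Sigma_i=\rho^*P+\operatorname{div}\psi_i$. The Hurwitz formula gives $K_X=\rho^*K_U+(N-1)\sum R_i$. Each $R_i$ is linearly equivalent to $\rho^*P$, and each point of $X$ lies outside some $R_i$. Hence $\rho^*P$ is Cartier. ∎

## §2 Main result

We now prove the Theorem.

The implication (2)$\Rightarrow$(3) is immediate. Take an integer $j\ge c+2$ and put $D=(jr-1)K_X=(j-\frac1r)\,rK_X$. Since $rK_X$ is ample and Cartier, $D^kZ\ge c^k$ for all $Z$. Hence $|jrK_X|$ is free at $x$.

For the other implications we distinguish three cases. Condition (1) holds in the first two, where we prove (2). It fails in the third, where we disprove (3). Log canonicity is a property of the analytic germ, so a model $(X,x)$ belongs to the same case as $(V,o)$.

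### 1. The case where $o$ is an isolated point of $\operatorname{Nlc}(V)$

Let $(X,x)$ be a model and let $D$ be ample with $K_X+D$ Cartier. Then $K_X$ is $\mathbb Q$-Cartier. Apply Theorem C with $\Delta=0$, $Z=\emptyset$ and $Q=K_X+D$. One connected component of the scheme $\operatorname{Nlc}(X)$ is supported at $x$. A generator of $\mathcal O(Q)$ on this component lifts to a section on $X$ which does not vanish at $x$. Hence (2) holds with $c=0$.

### 2. The case where $V$ is log canonical at $o$

Let $c>n(n+1)/2$, and let $X,x,D$ be as in (2). The variety $X$ need not be log canonical away from $x$, so we take its log canonical modification $f\colon Y\to X$, with $E$ and $F$ as in §1. By Lemma 1, $f$ is an isomorphism near $y=f^{-1}(x)$, and $y\notin E$.

Choose a rational $\eta>0$ with $(1-\eta)c>n(n+1)/2$. Since $-F$ is $f$-ample, $\eta f^*D-\varepsilon F$ is ample for some rational $\varepsilon>0$. Put
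$$A=f^*D-\varepsilon F=(1-\eta)f^*D+(\eta f^*D-\varepsilon F).$$
Then $A$ is ample. For a subvariety $Z\ni y$ of dimension $k>0$ we have
$$A^kZ\ge(1-\eta)^k\,D^k f(Z)>\bigl(n(n+1)/2\bigr)^k.$$

Let $\Delta_1\equiv\lambda A$ be given by Theorem B, and fix a rational $\lambda'$ with $\lambda<\lambda'<1$. The divisor $\lambda'A-\Delta_1$ is ample, so it is $\mathbb Q$-linearly equivalent to an effective $\Delta_2$ which misses $y$. Now
$$\Delta_1+\Delta_2+\lambda'\varepsilon F\sim_{\mathbb Q}\lambda'f^*D.$$
The push-forward $\Delta$ of the left side is therefore effective and $\Delta\sim_{\mathbb Q}\lambda'D$.

Near $x$ the pair $(X,\Delta)$ is isomorphic to $(Y,E+\Delta_1)$. So it is log canonical near $x$ and has $\{x\}$ as a log canonical centre. Since $D-\Delta$ is ample, Theorem C with $Z=\{x\}$ shows that $|K_X+D|$ is free at $x$. Hence (2) holds.

### 3. The case where $o$ lies on a curve in $\operatorname{Nlc}(V)$

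Let $C_0\subset\operatorname{Nlc}(V)$ be an irreducible curve through $o$. Given $m\ge1$, we construct a model $(X,x)$ such that $rK_X$ is ample and Cartier and $x$ is a base point of $|jrK_X|$ for all $1\le j\le m$. It is obtained from a sequence
$$X\xrightarrow{\ \rho\ }W'\xrightarrow{\ \pi\ }W\xrightarrow{\ \sigma\ }V$$
of a covering, a blowing up and a double covering.

**Step 1: A morphism to $\mathbb P^1$.** Let $s_0,s_1$ be general sections of a very ample line bundle on $V$, and let
$$V_1=\{u_0s_1=u_1s_0\}\subset V\times\mathbb P^1.$$
This is a general very ample divisor on $V\times\mathbb P^1$. Hence $V_1$ is a normal variety, and $rK_{V_1}$ is Cartier by adjunction.

The set $\{s_0=s_1=0\}$ misses $C_0$, so $V_1\to V$ is an isomorphism over a neighbourhood of $C_0$. Moreover $s_0/s_1$ is not constant on $C_0$. Replacing $V$ by $V_1$, we may assume that there is a morphism $h\colon V\to\mathbb P^1$ which has degree $d>0$ on $C_0$.

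**Step 2: The constants.** Fix $f\colon Y\to V$, $E$, $\mathfrak a$, $N$, $M$, $q$ as in §1. By generic smoothness, a general fibre of $h$ is reduced.

A general fibre is also transversal. Indeed, its pull-back to $Y$ meets $\operatorname{Sing}Y\cup\operatorname{Sing}E$ in codimension at least three. Outside this set it is smooth and meets $E$ transversally, again by generic smoothness.

Choose an ample Cartier divisor $H$ on $V$ such that $\mathcal O_V(H)$ and $\mathfrak a\otimes\mathcal O_V(H)$ are globally generated and $K_V+H$ is ample. Put
$$\ell=1+(N-1)(n+1)\ge3,\qquad \Lambda=K_V+(2\ell-2)H.$$
Finally fix an integer
$$b>2rmN^{n+1}(\Lambda C_0+d). \tag{2.1}$$

**Step 3: The base change.** Let $\gamma\colon\Gamma\to\mathbb P^1$ be the double covering branched at $qb+2$ general points. Its genus is $g=qb/2\ge b$. Its ramification divisor $R$ has degree $qb+2$. Let $W=V\times_{\mathbb P^1}\Gamma$, with projections $\sigma\colon W\to V$ and $p\colon W\to\Gamma$.

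The morphism $\sigma$ is a flat double covering whose branch divisor is nonzero and reduced. So $W$ is irreducible, satisfies $S_2$, and is regular in codimension one. Hence $W$ is normal, and
$$K_W=\sigma^*K_V+p^*R.$$

The branch points are different from $h(o)$, so $\sigma$ is étale over $o$. Fix $w\in\sigma^{-1}(o)$ and an irreducible curve $C_1\subset W$ through $w$ with $\sigma(C_1)=C_0$. Let $\bar C_1$ be its normalization. It has degree at most $2$ over $C_0$, and its degree $\delta$ over $\Gamma$ satisfies $1\le\delta\le d$.

Pull back the Cartier divisor $r\Lambda$ to $\bar C_1$ and push the class forward to $\Gamma$. This gives a class $\alpha\in\operatorname{Pic}\Gamma$ with $0<\deg\alpha\le2r\Lambda C_0$.

**Lemma 3.** *Let $B$ be a general effective divisor of degree $b$ on $\Gamma$, and put $\Theta=R-qB$. Then $\deg\Theta=2$, and the class $i(\alpha+r\delta\Theta)$ is not effective for any $1\le i\le mN^{n+1}$.*

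*Proof.* The first assertion is clear. Since $b\le g$, the Abel–Jacobi image of the symmetric product $\Gamma^{(b)}$ has dimension $b$. Multiplication by $-ir\delta q$ has finite fibres on $\operatorname{Pic}\Gamma$. So, as $B$ varies, the classes $i(\alpha+r\delta\Theta)$ sweep out a variety of dimension $b$.

By (2.1) their degree is less than $b$. The effective classes of that degree therefore form a closed set of dimension less than $b$. A general $B$ avoids this set for each of the finitely many $i$. ∎

We fix such a general $B$ and put $T=p^*B$. Then $B$ is reduced and misses $R$ and $p(w)$. By Step 2, $T$ is transversal on the open set $W\setminus p^{-1}(R)$, which is étale over $V$.

**Step 4: The blowing up.** From now on we omit $\sigma^*$ and $p^*$ from the notation. Let $\pi\colon W'\to W$ be the normalized blowing up of
$$\mathfrak b=\mathfrak a\,\mathcal O_W+\mathcal O_W(-MT),$$
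and write $\mathfrak b\,\mathcal O_{W'}=\mathcal O_{W'}(-G)$. The centre lies in $T$. Hence $\pi$ is an isomorphism near $w$ and near $p^{-1}(R)$, and Proposition 1 applies over $W\setminus p^{-1}(R)$. Put
$$P=\pi^*(2H+qT)-\tfrac1NG.$$
By Proposition 1(i), $P$ is an integral Weil divisor and
$$K_{W'}=\pi^*K_W-\tfrac1NG=P+\pi^*(K_V-2H+\Theta). \tag{2.2}$$

We have $\deg MB=Nqb\ge2g$, so $\mathcal O_W(MT)$ is globally generated. By the choice of $H$, the sheaf $\mathfrak b\otimes\mathcal O_W(NH+MT)$ is then globally generated. Hence
$$N(P-\pi^*H)=\pi^*(NH+MT)-G$$
is a free Cartier divisor, and so is $NP$. In particular $P-\pi^*H$ is nef. It is also $\pi$-ample, because $-G$ is.

**Step 5: The covering.** The divisor $P$ is Cartier at $w'=\pi^{-1}(w)$. Let $\rho\colon X\to W'$ be given by Lemma 2, and choose $x\in\rho^{-1}(w')$. The composite $X\to V$ is étale at $x$ and sends $x$ to $o$. Thus $(X,x)$ is a model of $(V,o)$.

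By Lemma 2 and (2.2),
$$rK_X\sim r\ell\,\rho^*P+\rho^*\pi^*\bigl(r(K_V-2H+\Theta)\bigr). \tag{2.3}$$
Both terms on the right are Cartier, so $rK_X$ is Cartier.

Furthermore $K_X$ is $\mathbb Q$-linearly equivalent to the pull-back by $\rho$ of
$$\ell\,(P-\pi^*H)+\pi^*\bigl(K_V+(\ell-2)H+\Theta\bigr).$$
The divisor $K_V+(\ell-2)H+\Theta$ is ample on $W$, since $\sigma$ is finite, $\ell\ge3$ and $\deg\Theta>0$. Adding a small positive multiple of the $\pi$-ample divisor $P-\pi^*H$ to its pull-back gives an ample divisor on $W'$. The remaining multiple of $P-\pi^*H$ is nef. So the displayed divisor is ample. As $\rho$ is finite, $K_X$ is ample.

**Step 6: The base point.** Let $C_1'\subset W'$ be the strict transform of $C_1$. It passes through $w'$. Choose an irreducible curve $C\subset X$ through $x$ with $\rho(C)=C_1'$, and let $\bar C$ be its normalization. The degree $e$ of $\bar C\to\bar C_1$ is at most $N^{n+1}$.

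By Proposition 1(ii), we have $\frac1NG=q\,\pi^*T$ in a neighbourhood of $C_1'$. Over a neighbourhood of $p^{-1}(R)$, where the proposition was not applied, both sides are zero. So $P=2\pi^*H$ near $C_1'$. By (2.3), the pull-back of $\mathcal O_X(rK_X)$ to $\bar C$ is therefore isomorphic to the pull-back of $\mathcal O_W(r(\Lambda+\Theta))$.

Suppose that $|jrK_X|$ is free at $x$ for some $1\le j\le m$. A member which misses $x$ does not contain $C$, so it pulls back to an effective divisor on $\bar C$. The push-forward of this divisor to $\Gamma$ is effective and has class
$$ej(\alpha+r\delta\Theta),\qquad 1\le ej\le mN^{n+1}.$$
This contradicts Lemma 3.

Hence $x$ is a base point of $|jrK_X|$ for all $1\le j\le m$. Since $m$ was arbitrary, (3) fails. This finishes the proof of the Theorem. ∎

*Proof of Corollary 1.* If (1) holds, apply (2) with $D=tL$ and $c=t$. If (1) fails, use Case 3 with $r=1$ and with $m+1$ in place of $m$, and take $L=K_X$. ∎

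*Proof of Corollary 2.* We have $\operatorname{Nlc}(S\times\mathbb P^1)=\operatorname{Nlc}(S)\times\mathbb P^1$. So (1) holds at $(s,0)$ if and only if $s\notin\operatorname{Nlc}(S)$. ∎

## Appendix

The varieties of Case 3 have the prescribed singularity at $x$, but acquire new singularities elsewhere. For cones there are direct examples with a single type of singularity. They are variants of the hypersurfaces in projective bundles which Sommese [So] used as counterexamples to Kodaira vanishing on singular varieties.

Fix integers $m\ge1$, $a\ge1$ and $s\ge3$. Let $\Gamma$ be a smooth curve of genus $g>m$, and let $A$ be a general divisor class of degree one on $\Gamma$. Then $jA$ is not effective for $1\le j\le m$. Put $B=K_\Gamma+aA$, and let
$$\mathbb P=\mathbb P\bigl(\mathcal O(A)^{\oplus a}\oplus\mathcal O(B)^{\oplus s}\bigr)$$
be the bundle of rank one quotients. Its tautological divisor $\xi$ is ample. The last $s$ summands give sections $x_1,\dots,x_s$ of $\xi-B$. Let
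$$X=\{x_1^{s+1}+\dots+x_s^{s+1}=0\}\subset\mathbb P,\qquad L=\xi|_X.$$

The variety $X$ has dimension $a+s-1$. It is singular exactly along $\{x_1=\dots=x_s=0\}\cong\Gamma\times\mathbb P^{a-1}$, which has codimension $s-1\ge2$ in $X$. Hence $X$ is normal. Its transversal singularity is the cone over the Fermat hypersurface of degree $s+1$ in $\mathbb P^{s-1}$, which is not log canonical. By adjunction,
$$K_X=\bigl(-(a+s)\xi+K_\Gamma+aA+sB+(s+1)(\xi-B)\bigr)\big|_X=(1-a)L.$$

On each curve $\Gamma\times\{\mathrm{pt}\}$ the divisor $L$ restricts to $A$. So the whole singular locus lies in the base locus of $|jL|$ for $1\le j\le m$.

Taking $a=1$ gives examples with $K_X\sim0$ in every dimension at least three. Taking $a=2$ gives examples with $L=-K_X$ in every dimension at least four.
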